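# Toeplitz quantization of projective varieties with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theorem of Bordemann, Meinrenken and Schlichenmaier on the classical limit of Toeplitz operators to complex projective varieties with arbitrary singularities. The Hilbert spaces carry the $L^2$ product of the variety itself, and all limits are in operator norm. The main result is the Dirac condition. Every projective variety has a complex Whitney stratification such that commutators converge to Poisson brackets whenever one of the two observables has its gradient tangent to the strata. Such observables are dense in the continuous functions. The quantization is asymptotically compatible with the costratified structure, and the invariant states of a compact group action quantize the reduced space. Examples show that the Dirac condition can fail without tangency, and that the Kodaira Laplacian need not have a spectral gap.

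## Introduction

Let $X$ be a compact Kähler manifold with a prequantum bundle $L$. A function $f$ acts on the holomorphic sections of $L^k$ by the Toeplitz operator $T_k(f)$. Bordemann, Meinrenken and Schlichenmaier [3] proved that this quantization has the correct classical limit: as $k\to\infty$,

$$\|T_k(f)\|\to\sup|f|,\qquad \|T_k(f)T_k(g)-T_k(fg)\|\to0,$$

$$\big\|\,ik[T_k(f),T_k(g)]-T_k(\{f,g\})\big\|\to0 .$$

The last relation is the *Dirac condition*.

Phase spaces of systems with constraints usually have singularities. Huebschmann [12] developed Kähler quantization over stratified spaces. He quantizes the observables that preserve the polarization, and he does not require the maps between the state spaces of the strata to respect inner products. Schlichenmaier [19] proposed Toeplitz quantization of a singular projective variety by means of its coordinate ring, and left the problem open.

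In this paper we prove the three relations for every projective variety, with any Kähler metric induced by a smooth positive metric on the hyperplane bundle (Theorem 4.4). The variety need not be normal or irreducible, and its singularities need not be isolated. The first two relations hold for all continuous functions. The Dirac condition holds for $C^1$ functions, one of which has its gradient tangent to the strata of a suitable stratification. Some condition of this kind is necessary, see (6.1).

Here is the idea. The usual spectral gap is not available: on a normal surface the best constant in the $\bar\partial$-estimate can grow faster than any prescribed power of $k$, see (6.2). We therefore solve $\bar\partial$-equations only on the ambient space. We resolve the coordinate ring by vector bundles whose metrics record the shape of $X$ at the scale $k^{-1/2}$. This shows that the Bergman kernel is localized at that scale, up to the singular set. Magnifying $X$ by $\sqrt k$ then produces a singular Fock space. The magnified variety alone does not determine this space, because sheets may collide while sections still distinguish them. We therefore magnify the graph of a space of sections. Along a suitable stratum, every limit graph is invariant under the translations tangent to that stratum. This invariance yields the canonical commutation relations, and hence the Dirac condition.

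Ma and Marinescu [17] proved the three relations for orbifolds. In [13] they are obtained on Zariski open sets with a complete metric, which changes the phase space. For very general measures, Finski [9] proved asymptotic multiplicativity in normalized Schatten norms, and raised the questions of the operator norm and of commutators. For kernel decay on manifolds see [18] and the references there.

For submodules of a free module over projective space, the commutator bound in Corollary 3.4 is essentially the estimate behind the Arveson–Douglas conjecture. That conjecture was recently proved by Bruce and Dor-On [5] and by Ding, Fang and Tang [7]. The argument of [5] also uses degreewise limits of translated ideals and their invariance under translations. The limit rings of Section 2 are an analytic counterpart of the reduced limits of Alexeev and Knutson [1]. Proposition 4.2 follows the pattern of Whitney's wing argument [20].

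We obtain no rate in the Dirac condition and no higher order terms. Reduced spaces are quantized with the unreduced inner product. The comparison with the reduced Liouville measure, studied in [10] and [16], is not addressed.

## 1. Toeplitz operators on spaces with singularities

(1.1) *States.* Let $\mathbb P=\mathbb CP^N$, $L=\mathcal O(1)$ and $S=\mathbb C[z_0,\dots,z_N]$. Fix a smooth hermitian metric $h$ on $L$, locally $e^{-\varphi}$, with $\omega=i\partial\bar\partial\varphi>0$. Distances and balls $B(x,t)$ refer to the Fubini–Study metric of $\mathbb P$, normalized to have diameter $\pi/2$.

A *variety* is a reduced algebraic set $X\subseteq\mathbb P$ of pure dimension $n$. We integrate over its regular part with respect to $\omega^n/n!$. Let $R=R(X)$ be the homogeneous coordinate ring. The state space is
$$H_k=H_k(X)=R_k\subset L^2(X,L^k).$$
It equals $H^0(X,L^k)$ for large $k$. Let $P_k$ be the orthogonal projection onto $H_k$, and let $T_k(f)=P_kf|_{H_k}$.

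(1.2) *Standard estimates.* For $0<t\le1$, monotonicity of Lelong ratios [6] gives

$$\operatorname{vol}(X\cap B(x,t))\le Ct^{2n}\qquad(x\in\mathbb P),\tag{1.2.1}$$

$$|u(x)|^2\le Ct^{-2n}\int_{X\cap B(x,t)}|u|^2\qquad(x\in X,\ u\text{ holomorphic}).\tag{1.2.2}$$

The constants depend only on $N$, $h$ and $\deg X$. On a ball of radius $O(k^{-1/2})$, the bundle $L^k$ has a holomorphic frame whose norm is bounded above and below. So (1.2.2) applies to sections of $L^k$ on such balls. By (1.2.1) and Schur's test, a kernel bounded by $k^ne^{-c\sqrt k\operatorname{dist}(x,y)}$ defines an operator of norm $O(1)$ on $L^2(X,L^k)$.

Let $x_k\to y$ in $\mathbb P$. Take affine coordinates $z$ with $\varphi_{j\bar l}(y)=\delta_{jl}$, and put $\zeta=\sqrt k\,(z-x_k)$. Removing the pluriharmonic part of the 2-jet of $\varphi$ at $x_k$ gives holomorphic frames $e_k$ of $L^k$ near $y$ with

$$|e_k|^2=\exp(-|\zeta|^2+o(1))\quad\text{locally uniformly in }\zeta.\tag{1.2.3}$$

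Given a polynomial $F(\zeta)$, cut off $Fe_k$ and correct it by Hörmander's theorem on $\mathbb P$. This yields global holomorphic sections $\sigma_k$ with

$$\sigma_k/e_k\to F,\qquad |\sigma_k|\le Ce^{-c\sqrt k\operatorname{dist}(x_k,\cdot)}.\tag{1.2.4}$$

The same construction works for $L^{k-a}$ with $a$ fixed. For $F=1$ we obtain the usual *peak sections*, with constants uniform in the centre. A peak section centred on $X$ has squared norm comparable to $k^{-n}$ on $X$.

(1.3) *Observables.* Suppose that $X$ has a Whitney stratification by connected complex algebraic manifolds. Call $f\in C^1(\mathbb P)$ *tangential* if, for each stratum $Y$ and each $y\in Y$, the differential $df(y)$ vanishes on the $\omega$-orthogonal complement of $T_yY$. Equivalently, the Hamiltonian vector fields of $\operatorname{Re}f$ and $\operatorname{Im}f$ are tangent to the strata. Tangential functions form a $*$-algebra.

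Each stratum is a Kähler manifold. On it we put
$$b(f,g)=\sum\varphi^{j\bar l}\,\partial_jf\,\partial_{\bar l}g,\qquad \{f,g\}=-i\big(b(f,g)-b(g,f)\big).$$
Thus $\{f,g\}$ is the Poisson bracket of the stratum. If one of $f,g$ is tangential, these expressions agree with the ones formed on $\mathbb P$. They are then continuous on $X$.

**Lemma 1.4.** *The tangential functions are dense in $C(X)$.*

*Proof.* Let $Z$ be the union of the strata of dimension less than $j$, and $Y$ the union of those of dimension $j$. Suppose that the real function $f\in C^1(\mathbb P)$ is tangential along $Z$. Let $\nu$ be the normal component of $df$ along $Y$, and put $\nu=0$ on $Z$.

By Whitney's condition (a), $\nu$ is continuous on $Z\cup Y$. Moreover $\nu(y)(y'-y)=o(|y'-y|)$ uniformly on $Z\cup Y$. Indeed, $\{|\nu|\ge\varepsilon\}$ is a compact subset of $Y$, and short secants there are almost tangent.

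Whitney's extension theorem gives $u\in C^1(\mathbb P)$ with $u=0$ and $du=\nu$ on $Z\cup Y$. Then $f-\varepsilon\sin(u/\varepsilon)$ is tangential along $Z\cup Y$ and is $\varepsilon$-close to $f$. Induction on $j$ completes the proof. ∎

The step $j=n$ does not change $f$ on $X$. So tangency restricts $f|_X$ only along the lower strata.

## 2. Uniform division

(2.1) *Modules.* Let $M\subseteq R(X)^r$ be a graded $S$-submodule, and let $\mathcal M\subseteq\mathcal O_X^r$ be the associated analytic sheaf on $\mathbb P$. For $p\in M_j$ put $\|p\|=\sup|p(z)|/|z|^j$, the supremum being over the cone on $X$. We say that $(X,M)$ has *size at most* $m$ if $\deg X\le m$, $r\le m$, and $M$ is generated in degrees $\le m$.

**Lemma 2.2.** *Let $\mathsf A,\mathsf B$ be polynomial matrices on $\mathbb C^n$ such that $\mathcal O^p\xrightarrow{\mathsf A}\mathcal O^q\xrightarrow{\mathsf B}\mathcal O^t$ is exact. Let $U$ be a bounded neighbourhood of $0$. There are a neighbourhood $U'\subset U$ of $0$ and a constant $C$ with the following property.*

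*Let $\mathsf A',\mathsf B'$ be holomorphic matrices sufficiently close to $\mathsf A,\mathsf B$ on $U$, with $\mathsf B'\mathsf A'=0$. Then for each $g\in\mathcal O(U)^q$ there is $g'\in\mathcal O(U')^q$ with*
$$\mathsf B'g'=\mathsf B'g,\qquad\sup_{U'}|g'|\le C\sup_U|\mathsf B'g|.$$

*Proof.* We use Douady's theorem on privileged neighbourhoods [8, §7]. It gives a compact polycylinder $K\subset U$, with $0$ in its interior $U'$, on which the following holds. For functions continuous on $K$ and holomorphic on $U'$, the sequence remains exact and $\mathsf B$ has closed range.

By the open mapping theorem, each such $g$ admits $f$ with $\|f\|\le C_0\|g\|$ and $\|g-\mathsf Af\|\le C_0\|\mathsf Bg\|$. For a small perturbation it follows that
$$\|g-\mathsf A'f\|\le C_0\|\mathsf B'g\|+\tfrac12\|g\|.$$
Since $\mathsf B'$ is constant on the coset $g+\operatorname{im}\mathsf A'$, the infimum of the norm on this coset is at most $2C_0\|\mathsf B'g\|$. Take for $g'$ an almost minimal element, or $g'=0$ if $\mathsf B'g=0$ on $K$. ∎

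**Proposition 2.3.** *Given $N$ and $m$, there are integers $a\ge m$ and $m'$, and numbers $0<\rho<1$ and $C$, such that every $(X,M)$ of size at most $m$ has the following properties.*

(i) *Let $s$ be a section of $\mathcal M$ over the ball $|\zeta|<1$ of the chart $z=(1,\zeta)$. There is a holomorphic map $g$ from the ball $|\zeta|<\rho$ to $M_a$ such that*
$$s(\zeta)=g(\zeta)(1,\zeta)\ \text{ on }X,\qquad \sup\|g\|\le C\sup|s|.$$

(ii) *We have $\dim M_a\le m'$, and the kernel of $M_a\otimes S\to M$ is generated in degrees $\le m'$.*

*Proof.* *Traces.* Let $d=\deg X$. Let $\ell_0,\dots,\ell_n$ be linear forms without common zero on $X$, and let $S'=\mathbb C[\ell_0,\dots,\ell_n]$. The cone on $X$ is a $d$-sheeted branched cover of $\mathbb C^{n+1}$. Summation over the fibres defines an $S'$-linear map $\operatorname{Tr}\colon R\to S'$.

Each $z_l$ satisfies a monic equation of degree $d$ over $S'$. So $M$ is generated over $S'$ in degrees $\le(N+2)m$. Polynomials of degree $<d$ interpolate arbitrary values at $d$ points. Therefore
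$$p\mapsto\big(\operatorname{Tr}(pz^\alpha)\big)_{|\alpha|<d}\tag{2.3.1}$$
is injective. In particular, $\dim M_j$ is bounded in terms of $N,m,j$.

This gives (ii) for any fixed $a\ge m$. Indeed, $M_{\ge a}$ has a bounded number of $S'$-generators of bounded degree. Under (2.3.1) they become the columns of a matrix of bounded size and degree. By Hermann's theorem [11], the relations among these columns are generated in bounded degree. Add the relations that express the product of $z_l$ with a generator, and eliminate the generators of degree $>a$. The result is the required presentation over $S$.

*A limit module.* If (i) holds with $a$, then it holds with $a+1$: multiply $g$ by $z_0$. Suppose that no constants work. Choose $(X_i,M^i)$ violating (i) with $(a,\rho,C)=(i,1/i,i)$. Fix a nonprincipal ultrafilter; limits and the words "almost all" refer to it. We may assume that $n,d,r$ are constant. The $X_i$ converge as cycles, and the limit has an $n$-dimensional support $X_\infty$.

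Let $o=(1:0:\dots:0)$. Choose the forms $\ell_j$ without common zero on $X_\infty$, and with $\ell_0(o)\ne0$ and $\ell_1(o)=\dots=\ell_n(o)=0$. For almost all $i$, the norms $|z|$ and $|\ell(z)|$ are uniformly comparable on the cone on $X_i$. Hence $\operatorname{Tr}$ is uniformly bounded in each degree. Conversely, Newton's identities give, in each degree,
$$\|p\|\le C\max_{1\le j\le d}\|\operatorname{Tr}p^j\|^{1/j}.\tag{2.3.2}$$

Let $R^\infty_j$ be the space of bounded sequences $p^i\in R(X_i)_j$ modulo the null sequences. Define $M^\infty_j$ in the same way. Then $R^\infty$ is a graded $S$-algebra with a trace $R^\infty\to S'$, and $M^\infty\subseteq(R^\infty)^r$. The dimensions are bounded in each degree. So representatives of a basis of $M_j^\infty$ form a basis of $M_j^i$ for almost all $i$, with uniformly bounded coordinate functionals.

By (2.3.2), the form $\operatorname{Tr}(pq)$ on $R^\infty$ has no kernel. Its minors of order $d+1$ vanish, because they do for almost all $i$. Choose a nonzero minor of maximal order, formed with homogeneous elements $p_c,q_b$. Bordering this minor shows that $p\mapsto(\operatorname{Tr}(pq_b))_b$ is injective. Thus $M^\infty$ embeds in a free $S'$-module of finite rank, and it is finitely generated. We add the monomials of degree $<d$ to the list of the $q_b$.

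Let $u_1,\dots,u_t$ be homogeneous $S'$-generators of $M^\infty$. Choose representatives $u_j^i$ and $q_b^i$. For almost all $i$ the $u_j^i$ generate $M^i$ over $S'$, since this has to be checked only in degrees $\le(N+2)m$. The matrices
$$\mathsf B_i=\big(\operatorname{Tr}(u_j^iq_b^i)\big)_{b,j}$$
converge to a matrix $\mathsf B$ whose kernel is the module of relations among the $u_j$. Let the columns of $\mathsf A$ be homogeneous generators of that module. By the remark on bases, each column is a limit of relations among the $u^i_j$. We obtain $\mathsf A_i\to\mathsf A$ with $\mathsf B_i\mathsf A_i=0$. After putting $\ell_0=1$, the pair $\mathsf A,\mathsf B$ is exact on holomorphic germs, by flatness.

*The estimate.* Let $\pi=(\ell_1/\ell_0,\dots,\ell_n/\ell_0)$. Choose a ball $\Omega=\{|\zeta|<\varepsilon\}$, $\varepsilon<1$, on whose closure $\ell_0\ne0$ and whose boundary misses the finite set $X_\infty\cap\pi^{-1}(0)$. For a small polydisc $U$ about $0$ and almost all $i$, the set $X_i\cap\pi^{-1}(U)$ misses $\partial\Omega$.

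Given $s$ as in (i), define $s'$ on $X_i\cap\pi^{-1}(U)$ to be $s$ inside $\Omega$ and $0$ outside. This is a section of $\mathcal M^i$. Write $\hat p=p/\ell_0^{\deg p}$. By Cartan's Theorem B and Weierstrass division by the monic equations above,
$$s'=\sum(g_j\circ\pi)\,\hat u_j^i,\qquad g_j\in\mathcal O(U).$$
Now $\mathsf B_ig=(\operatorname{Tr}(s'\hat q_b^i))_b$ is bounded by $C\sup|s|$. Lemma 2.2 gives $g'$ on $U'$ with $\mathsf B_ig'=\mathsf B_ig$ and $|g'|\le C\sup|s|$. The interpolation argument for (2.3.1) shows that $s'=\sum(g'_j\circ\pi)\,\hat u_j^i$ over $U'$.

Choose $a\ge m$ at least as large as all $\deg u_j$, and choose $\rho$ such that the ball $|\zeta|<\rho$ lies in $\Omega\cap\pi^{-1}(U')$. The map
$$\zeta\mapsto\sum_j g_j'(\pi(\zeta))\,\ell_0(1,\zeta)^{-\deg u_j}\;z_0^{a-\deg u_j}u_j^i\in M^i_a$$
satisfies (i), with the same constants for almost all $i$. This is a contradiction. ∎

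## 3. Localization of states

In this section $(X,M)$ has size at most $m$, and $P_k$ is the orthogonal projection of $L^2(X,L^k\otimes\mathbb C^r)$ onto $M_k$. Constants depend only on $N,h,m$.

(3.1) *A resolution with moving norms.* For $0<\delta\le1$ and $x\in\mathbb P$, decompose $z\in\mathbb C^{N+1}$ into components parallel and orthogonal to the line $x$, and put
$$|z|_x^2=|z^\parallel|^2+\delta^{-2}|z^\perp|^2.$$
Then $|z|_y\le(1+\operatorname{dist}(x,y)/\delta)\,|z|_x$.

Let $K_0=M$. For $0\le j\le N$, let $a_j$ be the integer that Proposition 2.3 assigns to $K_j$. Let $V_j=(K_j)_{a_j}$, and let $K_{j+1}$ be the kernel of $V_j\otimes S\to K_j$. By (ii), the pair $(\mathbb P,K_{j+1})$ has bounded size, so the construction continues. Define norms on the $V_j$ by
$$\|p\|_x=\sup_{[z]\in X}\frac{|p(z)|}{|z|_x^{a_0}}\quad(j=0),\qquad \|p\|_x=\sup_{z\ne0}\frac{\|p(z)\|_x}{|z|_x^{a_j}}\quad(j\ge1).$$
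In the second formula, $p$ is a polynomial with values in $V_{j-1}$. These norms vary slowly:
$$\|p\|_y\le(1+\operatorname{dist}(x,y)/\delta)^C\,\|p\|_x.\tag{3.1.1}$$

Put $E_j=V_j\otimes L^{k-a_0-\dots-a_j}$, with the fibre over $x$ normed by $\|\cdot\|_x$ and $h$. Evaluation gives an exact sequence of sheaves on $\mathbb P$,
$$E_N\xrightarrow{D}\cdots\xrightarrow{D}E_0\xrightarrow{D}\mathcal M\otimes L^k\to0 .$$
The maps $D$ are pointwise bounded. They carry global holomorphic sections of $E_0$ into $M_k$.

A *weight* is a real function $\psi$ on $\mathbb P$ with Lipschitz constant at most $1/\delta$. Choose hermitian norms comparable to $e^{\psi(x)}\|\cdot\|_x$ at the points of a $\delta$-net, and patch their squares by a partition of unity at scale $\delta$. By (3.1.1) this gives a smooth hermitian metric on $\mathbb P\times V_j$ that is comparable to $e^\psi\|\cdot\|_x$. Its derivatives of order $l\le2$ have relative size $O(\delta^{-l})$, so its curvature is $O(\delta^{-2})$. These bounds are independent of $\delta$ and $\psi$.

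We now fix a large constant $\lambda$ and put
$$\delta=\lambda k^{-1/2}.$$
For large $k$, the curvature of $E_j$ twisted by the anticanonical bundle is at least $k\omega/2$ in the sense of Nakano. The $L^2$ theorem for Nakano positive bundles [6, Ch. VIII] gives the following.

(3.1.2) *For $q\ge1$, every $\bar\partial$-closed $E_j$-valued $(0,q)$-form $v$ on $\mathbb P$ equals $\bar\partial u$ with $\|e^\psi u\|\le C\delta\|e^\psi v\|$. If $v$ is smooth, $u$ can be taken smooth.*

Fix $0<t\le1$. Apply Proposition 2.3(i) to $K_j$, in coordinates that are orthonormal for the norm $|\cdot|_x$ formed with $t\delta$ in place of $\delta$. For $j\ge1$, use a hermitian norm on $V_{j-1}$ comparable to $\|\cdot\|_x$. Trivialize $L^k$ by a bounded frame as in (1.2). With a new $\rho>0$ we obtain the following.

(3.1.3) *Let $s$ be a holomorphic section over $B(x,t\delta)$, either of $\mathcal M\otimes L^k$ (for $j=0$) or of $\ker D\subseteq E_{j-1}$ (for $j\ge1$). Then $s=Dg$ on $B(x,\rho t\delta)$, where $g$ is a holomorphic section of $E_j$ with $\sup|g|\le C_t\sup|s|$.*

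**Lemma 3.2.** *Let $k$ be large, $s\in M_k$, and $\psi$ a weight. There is a holomorphic section $F$ of $E_0$ over $\mathbb P$ with*
$$DF=s,\qquad\|e^\psi F\|_{L^2(\mathbb P)}\le C\delta^{N-n}\|e^\psi s\|_{L^2(X)}.$$

*Proof.* Put $t_0=\rho$, $t_j=\rho t_{j-1}/2$ and $\theta=t_N/4$. Take a partition of unity $\chi_\alpha$ with supports in balls $B(x_\alpha,\theta\delta)$ of bounded overlap, and with $|d\chi_\alpha|\le C/\delta$. We consider only tuples of indices whose supports have a common point.

By (3.1.3) and induction on $j$, there are holomorphic sections $g_{\alpha_0\dots\alpha_j}$ of $E_j$ over $B(x_{\alpha_0},t_j\delta)$ with
$$Dg_\alpha=s,\qquad Dg_{\alpha_0\dots\alpha_j}=\sum_l(-1)^lg_{\alpha_0\dots\widehat{\alpha_l}\dots\alpha_j}.$$
They are bounded by $C\sup_{X\cap B(x_{\alpha_0},2\delta)}|s|$. Put
$$w_j=\sum\chi_{\alpha_0}\,\bar\partial\chi_{\alpha_1}\wedge\dots\wedge\bar\partial\chi_{\alpha_j}\;g_{\alpha_0\dots\alpha_j}.$$
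Since $\sum\bar\partial\chi_\alpha=0$, we have $Dw_0=s$ and $Dw_{j+1}=\bar\partial w_j$. Also $\bar\partial w_N=0$, for reasons of degree. By (1.2.2) and Fubini's theorem,
$$\|e^\psi w_j\|\le C\delta^{N-n-j}\|e^\psi s\|.$$

Put $u_{N+1}=0$. For $j=N,\dots,1$ in turn, the form $w_j-Du_{j+1}$ is $\bar\partial$-closed. Solve $\bar\partial u_j=w_j-Du_{j+1}$ by (3.1.2). Then $\|e^\psi u_j\|\le C\delta^{N-n-j+1}\|e^\psi s\|$, and $F=w_0-Du_1$ has the required properties. ∎

**Theorem 3.3.** *For all $k\ge1$ and $x,y\in X$, the kernel of $P_k$ satisfies*
$$|P_k(x,y)|\le Ck^ne^{-c\sqrt k\operatorname{dist}(x,y)}.$$

*Proof.* For bounded $k$ this follows from (1.2.2). Let $k$ be large. Put $\psi=\varepsilon\operatorname{dist}(y,\cdot)/\delta$ with $0<\varepsilon\le1$. Given $s\in M_k$, let $F$ be as in Lemma 3.2.

By (3.1.2) with the weight $-\psi$, we can solve $\bar\partial u=\bar\partial(e^{2\psi})F$ with $\|e^{-\psi}u\|\le C\varepsilon\|e^\psi F\|$. Then $s'=D(e^{2\psi}F-u)$ lies in $M_k$. We use the interior estimate
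$$|u(x)|^2\le C\delta^{-2N}\int_{B(x,\delta)}|u|^2+C\delta^2\sup_{B(x,\delta)}|\bar\partial u|^2$$
and the mean value inequality for $F$. Together they give
$$e^{-2\psi(x)}|u(x)|^2\le C\delta^{-2N}\int_{B(x,2\delta)}\big(e^{-2\psi}|u|^2+\varepsilon^2e^{2\psi}|F|^2\big).$$
Integrate over $x\in X$ and use (1.2.1). We find
$$\|e^{-\psi}(e^{2\psi}s-s')\|\le C\varepsilon\|e^\psi s\|.$$
Fix $\varepsilon$ with $C\varepsilon\le\frac12$. If $s=P_kv$, then
$$\|e^\psi s\|^2=\langle s,e^{2\psi}s-s'\rangle+\langle v,s'\rangle\le\tfrac12\|e^\psi s\|^2+\tfrac32\|e^\psi v\|\,\|e^\psi s\|.$$
Hence $\|e^\psi P_kv\|\le3\|e^\psi v\|$. So $P_k$ has norm at most $Ce^{-\varepsilon\operatorname{dist}(x,y)/\delta}$ as a map from $L^2(X\cap B(y,\delta))$ to $L^2(X\cap B(x,\delta))$. Now apply (1.2.2) in both variables. ∎

**Corollary 3.4.** *For Lipschitz functions $f,g$ on $X$,*
$$\|[P_k,f]\|\le C\operatorname{Lip}(f)\,k^{-1/2},\qquad\|T_k(f)T_k(g)-T_k(fg)\|\le C\operatorname{Lip}(f)\operatorname{Lip}(g)\,k^{-1}.$$

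*Proof.* Apply Schur's test to the kernel $(f(y)-f(x))P_k(x,y)$. Then use the identity $P_kf(1-P_k)gP_k=P_k[P_k,f][g,P_k]P_k$. ∎

## 4. Quantization

We now take $M=R(X)$. Write $a=a_0$, $V=R_a$ and $e=\dim V$.

(4.1) *Magnified graphs.* Fix an affine chart $\{z_0\ne0\}=\mathbb C^N$, and write $z=(z_0,z')$. Let $x\in X$ lie in the chart, let $\delta\in\mathbb C^*$, and let $p=(p_1,\dots,p_e)$ be a basis of $V$. The formulas
$$w=(w_0,w')=\big(z_0,(z'-xz_0)/\delta\big),\qquad\eta=p(z)$$
embed $X$ in the total space $\mathbb T$ of $L^a\otimes\mathbb C^e$ over $\mathbb P$. Denote the image cycle by $Z(x,\delta,p)$. Over $w_0\ne0$, the space $\mathbb T$ is $\mathbb C^N\times\mathbb C^e$ with coordinates $(\zeta,\eta)$. There the cycle is the graph of $p$ over $(X-x)/\delta$.

All these cycles have the same degree in a projective compactification of $\mathbb T$. The compact $n$-cycles of that degree in $\mathbb T$ form an open subset $\mathcal C$ of a Chow variety. Convergence in $\mathcal C$ implies convergence of the currents of integration and of the supports. A cycle $Z\in\mathcal C$ defines a seminorm on $\mathbb C^e$,
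$$\|c\|_Z=\max_Z|c\cdot\eta|/|w|^a,$$
which depends continuously on $Z$. Call $Z$ *nondegenerate* if this is a norm.

A *model of $X$ at $y$* is a nondegenerate limit of cycles $Z(x_i,\delta_i,p^i)$ with $x_i\to y$ and $\delta_i\to0$. Let $Z^\circ$ denote its part over $w_0\ne0$. We call a subspace $W\subseteq T_y\mathbb P$ *free for $X$* if the following holds in some affine chart containing $y$. For every model $Z$ at $y$ and every $v\in W$, there is a matrix $\Gamma$ such that the maps
$$(\zeta,\eta)\mapsto(\zeta+\tau v,\,e^{\tau\Gamma}\eta),\qquad\tau\in\mathbb C,\tag{4.1.1}$$
preserve the support of $Z^\circ$.

**Proposition 4.2.** (i) *At a regular point $y$ of $X$, the space $T_yX$ is free.*

(ii) *Let $Y\subseteq X$ be smooth, irreducible and locally closed in the Zariski topology. Then $T_yY$ is free for all $y$ in a nonempty Zariski open subset of $Y$.*

*Proof.* (i) The sets $(X-x_i)/\delta_i$ converge smoothly to $T_yX$. So $Z^\circ$ is the graph of a holomorphic map $\eta$ on $T_yX$. Since $|\eta|\le C(1+|\zeta|)^a$, its components are polynomials of degree $\le a$.

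Every monomial of degree $a$ in $w$ equals $c^i\cdot p^i$ on $X$, where $c^i$ has seminorm at most $1$. By nondegeneracy the $c^i$ are bounded. Hence the components of $\eta$ span all polynomials of degree $\le a$ on $T_yX$. Therefore $\partial_v\eta=\Gamma\eta$ for some matrix $\Gamma$.

(ii) Fix a chart that meets $Y$. The group $\mathbb C^N\times\mathrm{GL}_e$ acts on $\mathbb T$ by $(w_0,w',\eta)\mapsto(w_0,w'+vw_0,\Lambda\eta)$, and
$$Z(x-\delta v,\delta,\Lambda p)=(v,\Lambda)\,Z(x,\delta,p).\tag{4.2.1}$$
The triples $(x,\delta,Z(x,\delta,p))$ form a constructible subset $\mathcal W^\circ$ of $\mathbb C^N\times\mathbb C\times\mathcal C$. Let $\mathcal W$ be its closure. The models at $y$ are the nondegenerate $Z$ with $(y,0,Z)\in\mathcal W$.

Let $\mathcal B$ consist of those triples $(y,0,Z)$, with $y\in Y$ and $Z$ a model at $y$, for which some $v\in T_yY$ has no lift $(v,\Lambda)$ preserving the support of $Z$. By Chevalley's theorem, $\mathcal B$ is constructible. The stabilizer of a support is an algebraic group. If its image in $\mathbb C^N$ contains $T_yY$, then its Lie algebra supplies the matrices $\Gamma$. So it suffices to show that $\mathcal B$ does not dominate $Y$.

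Suppose that it does. Choose an irreducible subvariety $\mathcal B'$ of $\mathcal W$, generically finite and dominant over $Y$, whose general point lies in $\mathcal B$. Choose an irreducible subvariety of $\mathcal W$ of dimension $\dim Y+1$ that contains $\mathcal B'$ and whose general point lies in $\mathcal W^\circ$. Normalize it, and take local coordinates at a general point of a divisor over $\mathcal B'$. This gives a holomorphic map
$$(y,t)\mapsto\big(x(y,t),\,t^q,\,Z(y,t)\big)\in\mathcal W$$
for $y$ in an open subset of $Y$ and $t$ in a disc. Here $q\ge1$ and $x(y,0)=y$. The values lie in $\mathcal B$ for $t=0$ and in $\mathcal W^\circ$ for $t\ne0$.

Fix $y$ and $v\in T_yY$. Choose $y_t\in Y$ with $y_t=y-t^qv+o(t^q)$. Then $x(y_t,t)=x(y,t)-t^qv_t$ with $v_t\to v$. By (4.2.1),
$$Z(y_t,t)=(v_t,\Lambda_t)\,Z(y,t)$$
for some $\Lambda_t\in\mathrm{GL}_e$. Both $Z(y_t,t)$ and $Z(y,t)$ tend to the nondegenerate cycle $Z(y,0)$. Comparing their seminorms shows that $\Lambda_t$ and $\Lambda_t^{-1}$ are bounded. A limit point $(v,\Lambda)$ then preserves the support of $Z(y,0)$. As $v$ is arbitrary, this contradicts $(y,0,Z(y,0))\in\mathcal B$. ∎

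(4.3) *The stratification.* Put $X_n=X$. Given the algebraic set $X_j$ of dimension $\le j$, let $X_j\setminus X_{j-1}$ be the largest Zariski open subset of $X_j$ all of whose points $y$ have the following properties.

- $X_j$ is smooth of dimension $j$ at $y$.
- For each stratum $Y$ already constructed with $y\in\overline Y$, the set $\overline Y$ contains a neighbourhood of $y$ in $X_j$, Whitney's conditions hold at $y$, and $T_yX_j$ is free for $\overline Y$.
- $T_yX_j$ is free for $X$.

The components of $X_j\setminus X_{j-1}$ are the strata of dimension $j$. By Whitney's theorem [20] and Proposition 4.2, $\dim X_{j-1}\le j-1$, and $X_{n-1}$ is the singular set of $X$. The construction does not involve $h$. Every linear automorphism of $X$ permutes the strata. From now on, tangency refers to this stratification.

**Theorem 4.4.** *Let $X$ be a projective variety with arbitrary singularities. As $k\to\infty$, the following hold.*

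(i) *For all $f,g\in C(X)$,*
$$\|T_k(f)\|\to\sup_X|f|,\qquad\|T_k(f)T_k(g)-T_k(fg)\|\to0.$$

(ii) *If $f,g\in C^1(\mathbb P)$ and one of them is tangential, then*
$$\big\|k\big(T_k(fg)-T_k(f)T_k(g)\big)-T_k(b(f,g))\big\|\to0.$$
*Consequently the Dirac condition holds:*
$$\big\|\,ik[T_k(f),T_k(g)]-T_k(\{f,g\})\big\|\to0.$$

*The same statements hold with $X$ replaced by the closure of any stratum.*

*Proof.* Since $\|T_k(f)\|\le\sup_X|f|$, it suffices to prove (i) for Lipschitz functions. The second relation is then Corollary 3.4. For the first, test $T_k(f)$ on a peak section centred at a maximum point of $|f|$. This gives $\|T_k(f)\|\ge\sup_X|f|-C\operatorname{Lip}(f)k^{-1/2}$.

For (ii), taking adjoints allows us to assume that $g$ is tangential. Write $b=b(f,g)$ and
$$\Delta_k=kP_k[P_k,f][g,P_k]P_k-P_kbP_k .$$
We must show that $\|\Delta_k\|\to0$. Suppose not. We pass to subsequences without further mention.

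*Step 1: localized test states.* By Theorem 3.3 and (1.2.1),
$$|\Delta_k(x,x')|\le Ck^ne^{-c\sqrt k\operatorname{dist}(x,x')}.$$
If $\sup|\Delta_k(x,x')|$ were $o(k^n)$, Schur's test would give $\|\Delta_k\|\to0$. So there are points $x_k,x'_k\in X$ with $|\Delta_k(x_k,x_k')|\ge\varepsilon k^n$. Their distance is necessarily $O(k^{-1/2})$.

Call a sequence of sections $u_k$ of $L^k$ *localized* if $|u_k|\le Ce^{-c\sqrt k\operatorname{dist}(x_k,\cdot)}$ for some $c,C>0$. By Theorem 3.3, the projections $P_k$ preserve localized sequences. Let $s_k=k^{-n}P_k(\cdot,x_k')$ and $t_k=k^{-n}P_k(\cdot,x_k)$, formed with unit vectors in the two fibres. These are localized sequences in $H_k$, and
$$k^n|\langle\Delta_ks_k,t_k\rangle|\ge\varepsilon.\tag{4.4.1}$$

*Step 2: the limit Fock space.* Let $x_k\to y$, and let $Y$ be the stratum through $y$. Take a chart in which $T_yY$ is free, with linear coordinates and frames $e_k$ as in (1.2.3).

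Let $p^k$ be a basis of $V$, orthonormal for a hermitian norm that is uniformly comparable to the norm $\|\cdot\|_{x_k}$ of (3.1). Put $Z_k=Z(x_k,k^{-1/2},p^k)$. The norm $|w|$ is uniformly comparable to $|z|_{x_k}$, so $\|c\|_{Z_k}$ is uniformly comparable to $|c|$. Hence the $Z_k$ converge to a model $Z$.

With $\beta=i\sum d\zeta_j\wedge d\bar\zeta_j$, define measures on $\mathbb C^N\times\mathbb C^e$ by
$$\mu_0=[Z^\circ]\wedge\beta^n/n!,\qquad\mu=e^{-|\zeta|^2}\mu_0 .$$
On $Z^\circ$ we have $|\eta|\le C(1+|\zeta|)^a$. By (1.2.1), the $\mu_0$-mass over unit balls of $\mathbb C^N$ is bounded.

We say that a localized sequence $u_k$ *converges* to a continuous function $u(\zeta,\eta)$ if $u_k/e_k-u\to0$ uniformly on the part of $Z_k$ over each compact subset of $\mathbb C^N$. For two such sequences, convergence of the currents and localization give
$$k^n\langle u_k,u_k'\rangle\to\langle u,u'\rangle_{L^2(\mu)}.\tag{4.4.2}$$

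Let $\mathcal F$ be the space of functions $\sum F_j(\zeta)\eta_j$, where the $F_j$ are entire and $|F_j|\le Ce^{|\zeta|^2/2-c|\zeta|}$ for some $c,C>0$. Let $Q$ be the orthogonal projection of $L^2(\mu)$ onto the closure of $\mathcal F$. We need two facts.

(a) *Every localized sequence in $H_k$ has a subsequence converging to an element of $\mathcal F$.*

Apply Lemma 3.2 with $\psi=c'\sqrt k\operatorname{dist}(x_k,\cdot)$ and $c'$ small. By the mean value inequality, the lifts are pointwise bounded by $Ce^{-\psi}$. By (3.1.1), their components in the basis $p^k$ are localized holomorphic sections of $L^{k-a}$ over $\mathbb P$. Write them in the frames $e_k/z_0^a$ and apply Montel's theorem.

(b) *The elements of $\mathcal F$ with polynomial $F_j$ are limits of localized sequences in $H_k$, and they are dense in $\mathcal F$.*

For the first assertion, multiply $p^k_j$ by sections of $L^{k-a}$ as in (1.2.4). For the second, the Taylor series of $F_j$ converges in each of the norms $\sup|F|(1+|\zeta|)^le^{-|\zeta|^2/2}$, see [2].

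Suppose now that $u_k$ is localized and converges to $u$. By (a), a subsequence of $P_ku_k$ converges to some $u'\in\mathcal F$. By (b) and (4.4.2), $u-u'$ is orthogonal to $\mathcal F$. So $u'=Qu$ in $L^2(\mu)$.

By (a), we may assume that $s_k\to s$ and $t_k\to t$ with $s,t\in\mathcal F$. Let $f_1=df(y)$ and $g_1=dg(y)$, regarded as real linear functions of $\zeta$. The sequence $\sqrt k(g-g(x_k))s_k$ is localized and converges to $g_1s$. Similarly, $\sqrt k(\bar f-\bar f(x_k))t_k$ converges to $\bar f_1t$. Since $b$ is continuous,
$$k^n\langle\Delta_ks_k,t_k\rangle\to\langle(1-Q)g_1s,\bar f_1t\rangle-b(y)\langle s,t\rangle.\tag{4.4.3}$$

*Step 3: the commutation relation.* Write $g_1=\alpha+\gamma$, where $\alpha$ is complex linear and $\gamma=\sum v_j\bar\zeta_j$. Tangency of $g$ gives
$$v\in T_yY,\qquad b(y)=\sum v_j\,\partial_jf(y).$$
Choose $\Gamma$ as in (4.1.1), and let
$$\xi=v\cdot\partial_\zeta+(\Gamma\eta)\cdot\partial_\eta .$$
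The complex flow of $\xi$ preserves $\beta$ and each irreducible component of $Z^\circ$. So it preserves $\mu_0$.

For $t'\in\mathcal F$, and for $u=s$ or $u=f_1s$, we therefore have $\int\xi\big(u\,\overline{t'}e^{-|\zeta|^2}\big)\,d\mu_0=0$. The exponential decay in the definition of $\mathcal F$ justifies this integration by parts. It reads
$$\langle\xi u,t'\rangle=\langle\gamma u,t'\rangle.\tag{4.4.4}$$

We have $\alpha s\in\mathcal F$. Cauchy's estimates on balls of radius $1/(1+|\zeta|)$ give $\xi s\in\mathcal F$. So (4.4.4) with $u=s$ shows that
$$(1-Q)g_1s=\gamma s-\xi s.$$
Then (4.4.4) with $u=f_1s$ gives
$$\langle(1-Q)g_1s,\bar f_1t\rangle=\langle\gamma f_1s-f_1\xi s,\,t\rangle=\langle(\xi f_1)s,\,t\rangle=b(y)\langle s,t\rangle .$$
Thus the limit (4.4.3) is zero, which contradicts (4.4.1).

The only property of the stratification that we used is that $T_yY$ is free. By (4.3) and Proposition 4.2(i), this holds also for the closure of each stratum. ∎

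Remark 4.5. The bracket of two tangential functions is continuous, but need not be tangential. If the singularities are isolated, consider the smooth functions that are locally constant near the singular points. They form a dense Poisson algebra, and they are restrictions of tangential functions. In that case Theorem 4.4 gives a strict quantization in the sense of [15].

## 5. The costratified structure and reduction

The spaces $H_k(\overline Y)$, as $Y$ runs through the strata, and the restriction maps between them form a costratified Hilbert space in the sense of [12]. This structure is asymptotically compatible with all Lipschitz observables.

**Theorem 5.1.** *Let $Y'\subset\overline Y$ be strata of dimensions $n'<n$, and let $r_k\colon H_k(\overline Y)\to H_k(\overline{Y'})$ be the restriction map. Then $\|r_k\|$ is comparable to $k^{(n-n')/2}$, and for Lipschitz $f$,*
$$\|r_kT_k(f)-T_k(f)r_k\|\le C\operatorname{Lip}(f)\,k^{-1/2}\,\|r_k\|.$$
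*The orthogonal projection onto $(\ker r_k)^\perp$ commutes with $T_k(f)$ up to $O(k^{-1/2})$.*

*Proof.* By Schur's test, a kernel bounded by $k^ne^{-c\sqrt k\operatorname{dist}}$ has norm $O(k^{(n-n')/2})$ as a map from $L^2(\overline Y)$ to $L^2(\overline{Y'})$. Applied to $P_k$, this bounds $\|r_k\|$ from above. Peak sections give the lower bound.

Next apply the same test to the kernel $(f(y)-f(x))P_k(x,y)$. It represents the map $s\mapsto r_kT_k(f)s-fr_ks$. Projecting onto $H_k(\overline{Y'})$ gives the displayed estimate.

The last assertion is Corollary 3.4 for the ideal of $\overline{Y'}$ in $R(\overline Y)$. ∎

(5.2) *Reduction.* Let a compact group $G\subseteq\mathrm U(N+1)$ preserve $X$ and $h$. Let $\Phi$ be the momentum mapping determined by the action on $L$. Suppose that
$$X^{\mathrm{red}}=(X\cap\Phi^{-1}(0))/G$$
is nonempty. For invariant $f$, the operator $T_k(f)$ restricts to an operator $T_k^G(f)$ on the invariant states $H_k^G$. Both $X$ and the group action may be singular.

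**Theorem 5.3.** *There is $k_0$ such that, as $k\to\infty$ through the multiples of $k_0$,*
$$\|T_k^G(f)\|\to\sup_{X^{\mathrm{red}}}|f|$$
*for every invariant continuous $f$. The invariant tangential functions are dense in $C(X^{\mathrm{red}})$. The operators $T_k^G$ satisfy the product relation and the Dirac condition of Theorem 4.4.*

*Proof.* The last statement follows by restriction. Since $G$ permutes the strata, averaging preserves tangency. So density follows from Lemma 1.4.

For the upper bound, let $x\in X$ lie outside a fixed neighbourhood of $\Phi^{-1}(0)$. Moving $x$ a short way along its complexified orbit gives $x'\in X$ such that $|s(x)|\le e^{-ck}|s(x')|$ for all invariant $s$, with $c>0$ independent of $x$. By (1.2.2), invariant unit states have exponentially small mass outside that neighbourhood. Hence $\limsup\|T^G_k(f)\|\le\sup_{X^{\mathrm{red}}}|f|$.

For the lower bound, let $x\in X\cap\Phi^{-1}(0)$. By Kempf–Ness theory [14] and finite generation of the invariants, there is an invariant polynomial $q$ with $|q(x)|_h=1$ whose degree $k_0$ does not depend on $x$. Let $O$ be the closure of the complexified orbit of $x$.

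Given an invariant neighbourhood $U$ of $Gx$, choose a smooth invariant function $\chi\ge0$ that vanishes near $Gx$ and is positive outside $U$. Take it so small in $C^2$ that $h'=he^\chi$ has positive curvature. Then $x$ is also a zero of the momentum mapping of $h'$. By convexity along the complexified orbit, $\sup_O|q|_{h'}=1$.

For a positively curved metric, sections of $L^k$ over a subvariety extend to $\mathbb P$ with the supremum norm increased by a factor $e^{o(k)}$ [4, Theorem A.1]. Extend $q^{k/k_0}$ from $O$ in this way and average over $G$. We obtain invariant sections $q_k$ with
$$|q_k(x)|_h=1,\qquad|q_k|_h^2\le e^{o(k)-k\chi}.$$
By (1.2.2), $\|q_k\|^2\ge ck^{-n}$ on $X$. So the normalized states concentrate in $U$. Shrinking $U$ gives $\liminf\|T_k^G(f)\|\ge|f(x)|$. ∎

## 6. Examples

In this section $h$ is the Fubini–Study metric.

(6.1) *Tangency cannot be omitted.* Let $X=\{z_1z_2=0\}\subset\mathbb CP^2$, and let
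$$f=z_1\bar z_0/|z|^2,\qquad g=z_0\bar z_2/|z|^2.$$
On each of the two lines, one of these functions vanishes. So $\{f,g\}=0$ on the regular part.

Let $s=z_0^{k-1}z_2$. The nonzero monomials form an orthogonal basis of $H_k$, and their norms are beta integrals. One finds
$$T_k(f)s=0,\qquad T_k(g)s=\frac{z_0^k}{2(k+2)},\qquad T_k(f)z_0^k=\frac k{k+2}\,z_0^{k-1}z_1 .$$
Hence $\liminf k\|[T_k(f),T_k(g)]\|\ge\frac12$. The Dirac condition fails, although the observables are real analytic and their bracket vanishes.

(6.2) *Absence of a spectral gap.* On a smooth variety, Hörmander's theorem gives $\operatorname{dist}(u,H_k)^2\le Ck^{-1}\|\bar\partial u\|^2$ for large $k$. For $m\ge4$, consider the surface $X\subset\mathbb CP^3$ with affine equation
$$y^2z-x^3=F(x,y,z),\qquad F=x^m+y^m+z^m.$$
Its section at infinity is smooth. So its singularities are isolated, and it is normal. We claim that there are $C^1$ sections $u_k\notin H_k$ with
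$$\|\bar\partial u_k\|^2\le Ck^{1-(m-3)/6}\operatorname{dist}(u_k,H_k)^2 .\tag{6.2.1}$$

Magnify the coordinates $\zeta=(x,y,z)$ and the metric by $\sqrt k$. The equation becomes $y^2z-x^3=tF$ with $t=k^{-(m-3)/2}$. Sections are weighted by $(1+|\zeta|^2/k)^{-k}$, and the metric is dominated by the Euclidean one. Let $\tau=t^{1/3}$ and
$$u_k=\chi(|x|/\tau)\,yz/x,$$
where $\chi$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$.

Where $\tau\le|x|\le2\tau$, the equation gives
$$|yz/x|^2=|z|\,|x^3+tF|/|x|^2\le C\tau(1+|\zeta|)^{m+1}.$$
The slices $x=\text{const}$ are curves of degree at most $m$. So Fubini's theorem gives $\|\bar\partial u_k\|^2\le C\tau$ in the magnified metric.

It remains to show that $\operatorname{dist}(u_k,H_k)$ is bounded below in that metric. Otherwise there are polynomials $s_k$ with $\|u_k-s_k\|\to0$ along a subsequence. Near the loop $z=1$, $|x|=1$, $y^2=x^3$, the surfaces converge smoothly and $u_k$ is holomorphic. So $u_k-s_k\to0$ uniformly there.

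Put $\Psi=y^2-x^3-tF(x,y,1)$. For $|x|\le1$, the sum of $s_k/\partial_y\Psi$ over the two roots of $\Psi$ with $|y|<2$ equals
$$\frac1{2\pi i}\oint_{|y|=2}\frac{s_k\,dy}{\Psi}.$$
This function is holomorphic on $|x|\le1$. But on $|x|=1$ it converges uniformly to $\sum(y/x)/(2y)=1/x$, which is impossible. Undoing the magnification proves (6.2.1).

For $m>9$, the bottom of the spectrum of the Kodaira Laplacian on $H_k^\perp$ therefore tends to zero, and for large $m$ it does so faster than any prescribed power of $1/k$. Theorem 4.4 nevertheless applies to these surfaces.
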